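\documentclass[9pt,twocolumn,twoside]{osajnl}
\journal{optica}
\setboolean{shortarticle}{true}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\G}{\mathcal{G}}

\title{The sensitivity limit of pump-enhanced sensing with undetected photons, and a resonant spectrometer that reaches it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spectroscopy with undetected photons is limited by the shot noise of spontaneous parametric down-conversion (SPDC). A pump cavity supplies more photon pairs, but it does not change the information gained per unit of circulating pump energy. Here, we determine the largest possible value of this quantity in the spontaneous regime. The limit covers all pump waveforms, all passive signal and idler networks, including time-varying ones, and all measurements on the signal. It is reached by a continuous-wave pump, a closed idler ring containing the sample, and a fixed signal coupler. For a small loss $\ell$ per pass in both arms, the Fisher information per unit pump budget is $1.31/\ell^3$, whereas two-source multipass schemes stay below $1/\ell^2$. A single coupling mirror gives 92\,\% of the limit. At 2\,\% loss and equal pump energy, its calculated signal-to-noise ratio is about 150 times that of an ideal fringe-scanning interferometer and at least 7.7 times that of the best two-source multipass scheme.
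\end{abstract}

\begin{document}
\maketitle

In a measurement with \textit{undetected photons}, the idler photon of an SPDC pair probes a sample and only the signal photon is recorded~\cite{Zou,Lemos}. The idler returns to a pumped crystal, where earlier and later emission events interfere. Infrared absorption can therefore be read from near-infrared light with silicon detectors~\cite{Kalashnikov}.

SPDC is faint, so the precision is set by shot noise. Lindner et al.\ addressed this with a cavity for the pump alone~\cite{Lindner}. They obtained a 55-fold pair rate and a signal-to-noise ratio (SNR) of about 570 in a spectrum that covers more than 700\,cm$^{-1}$ at 0.5\,cm$^{-1}$ resolution. The pump in their instrument is used many times, but each idler photon makes only one round trip through the sample.

Other routes to higher sensitivity have been explored as well. High parametric gain gives brighter light~\cite{Hashimoto}, and scanless readout makes better use of the detected photons~\cite{Gattinger}. Houde et al.\ compared the quantum Fisher information of three standard layouts~\cite{Houde}. Panda et al., in the work closest to ours, found the optimal measurement and the optimal number of idler passes between two sources~\cite{Panda}. Cho and Milonni placed the two sources in signal cavities, with one idler pass between them~\cite{Cho}. Chains of up to five crystals have been demonstrated~\cite{Paterova}. Resonant enhancement of SPDC~\cite{Ou} and absorption spectroscopy inside parametric oscillators~\cite{Brunner,Haakestad} are also well established. Each of these studies treats particular layouts. To our knowledge, the best sensitivity that a given crystal and pump can provide has not been determined.

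In this letter, we derive this limit for the spontaneous regime and construct a spectrometer that attains it. We also analyze a simple version of the spectrometer at every gain below the oscillation threshold. The work is theoretical, and all proofs are given in Supplement~1.

Consider one spectral element of width $B$, across which phase matching and absorption are constant. We number the passes of temporal modes through the crystal by $k=1,\dots,K$. In pass $k$, an undepleted pump of arbitrary phase produces two-mode squeezing with parameter $g_k\geq0$. The signal then suffers an unavoidable loss, with amplitude transmission $\sigma$. The idler crosses the sample path, whose amplitude transmission $\tau$ includes parasitic losses and is to be estimated. We write $\ell_s=1-\sigma^2$ and $\ell_i=1-\tau^2$.

Between passes, each beam enters its own passive linear network. The networks may contain any number of lossless delay lines, resonators, switches and modulators, operated on any preset schedule. They may return light to any later pass, but they do not exchange light with each other or with other spectral elements. All inputs other than the pump are in vacuum. Any measurement is allowed on the outputs of the signal network, and none on the idler. We call such an arrangement an \textit{instrument}. At low gain, this class contains the Michelson interferometer of Ref.~\cite{Lindner}, the schemes of Refs.~\cite{Panda,Cho} and chains of crystals. Unpumped passes have $g_k=0$.

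The figure of merit is the Fisher information $F$ on $\tau$. It bounds the variance of an unbiased estimate by $1/F$, so the attainable SNR is proportional to $\sqrt F$. The resource is the pump budget
\begin{equation}
\G=\sum_k\sinh^2g_k ,
\end{equation}
which is the number of pairs that the passes would emit independently. At low gain, $\G$ is proportional to the pump energy sent through the crystal. A pump cavity increases $\G$. The remaining question is how large $F/\G$ can be.

Let $\av{\cdot}$ denote the average over a phase $\varphi\in[-\pi,\pi]$, and let $(t)_+=\max(t,0)$. The line shape of a closed idler ring and its information density are
\begin{align}
P_\tau(\varphi)&=\frac{1-\tau^2}{1-2\tau\cos\varphi+\tau^2},\\
m(\varphi)&=\frac{(\partial_\tau P_\tau)^2}{P_\tau}
=\frac{4[(1+\tau^2)\cos\varphi-2\tau]^2}{(1-\tau^2)(1-2\tau\cos\varphi+\tau^2)^3}.
\end{align}
Define
\begin{equation}\label{eq:Phi}
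\Phi(\sigma,\tau)=\frac{\sigma^2}{1-\sigma^2}\,\av{(m-\lambda)_+},
\end{equation}
where $\lambda>0$ is the unique solution of
\begin{equation}\label{eq:lambda}
\av{(\ln(m/\lambda))_+}=\ln(1/\sigma^2).
\end{equation}

\medskip\noindent\textbf{Theorem.} \textit{Let $0<\sigma,\tau<1$.}

\textit{(a) There are constants $s_0,c_0>0$, depending only on $\sigma$ and $\tau$, such that every instrument with $s=\max_k\sinh g_k\le s_0$ obeys}
\begin{equation}\label{eq:bound}
F\le(1+c_0s^2)\,\Phi(\sigma,\tau)\,\G .
\end{equation}

\textit{(b) For every $\delta>0$, there is a fixed, finite signal coupler with the following property. With a continuous-wave pump and a closed idler ring, spectrally resolved counting of the signal gives $F\ge(1-\delta)\Phi\G$ for all sufficiently small gains and sufficiently long records.}

\medskip
The constants do not depend on the measurement time or on the size of the networks. Thus $\Phi$ is the exact limit of the spontaneous regime, and neither pump pulses nor cavity dumping can exceed it.

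The proof has two parts. First, every idler network acts on the signal like a mixture of ring lines $P_\tau(\varphi)$ with weights that do not depend on the sample. This step combines the operator Poisson kernel~\cite{Paulsen} with the classical-simulation idea of quantum metrology~\cite{DKG}. Second, causality limits how strongly a signal network can favor the informative phases. For a fixed filter, this is the Bode--Fano constraint~\cite{Fano}, which Chaudhuri et al.\ used to bound the integrated sensitivity of dark-matter receivers~\cite{Chaudhuri}. We use a triangular matrix inequality in its place, which remains valid when the pump and both networks vary in time.

For small, equal losses $\ell_s=\ell_i=\ell$, Eq.~\ref{eq:Phi} becomes
\begin{equation}\label{eq:cube}
\Phi\simeq1.31/\ell^3 .
\end{equation}
Two powers of $1/\ell$ come from the idler ring, whose lifetime depends on the absorption. The third comes from the signal ring, which concentrates the emission on the idler resonances. The pump cavity contributes a fourth. If the pump loses a fraction $\ell_p$ per pass, energy conservation limits the energy sent through the crystal to $\mathcal E/\ell_p$, where $\mathcal E$ is the laser energy. An impedance-matched ring attains this value. With $g^2$ equal to $\kappa$ times the pump power, the limit for the complete spectrometer is therefore $F=\kappa B\mathcal E\,\Phi/\ell_p$.

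The optimal signal coupler is a filter of high order, but a single mirror comes close to it. Let signal and idler circulate in rings of equal round-trip time, with coinciding resonances. The idler ring contains the sample and has no output coupler. The signal ring has one mirror with amplitude reflectivity $\rho$. Put $x=\sigma\rho$, and let $\eta=(\sigma^2-x^2)/(1-x^2)$ be the escape efficiency of the signal.

\medskip\noindent\textbf{Proposition.} \textit{With a constant pump, this spectrometer is below threshold exactly when}
\begin{equation}\label{eq:eps}
\varepsilon=\frac{(x+\tau)^2\sinh^2g}{(1-x^2)(1-\tau^2)}<1 .
\end{equation}
\textit{For $0\le x\le\tau$ and every such gain, spectrally resolved counting gives $F/\G\ge\Phi_x/(1-\varepsilon)$ in the limit of long records, where}
\begin{equation}\label{eq:mirror}
\Phi_x=\frac{2\eta}{(1-\tau^2)^2}\left[\frac{1+x\tau}{1-x\tau}-\frac{(1-\tau^2)\,x\,(\tau-x)}{(1-x\tau)^3}\right].
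\end{equation}

\medskip
For small, equal losses and $1-\rho^2=1.25\,\ell$, this gives $\Phi_x\simeq1.21/\ell^3$, or 92\,\% of the limit. The Proposition also shows that induced emission does not remove the advantage.

\begin{table*}[t]
\centering
\caption{Fisher information per unit pump budget, $F/\G$, at low gain and for equal losses $\ell$ per pass. The first three rows assume a lossless signal arm. Entries marked $\approx$ use the small-loss formula. All formulas are derived in Supplement~1.}
\label{tab}
\begin{tabular}{lcc}
\hline
Instrument & $\ell\to0$ & $\ell=0.02$\\
\hline
Two sources, fringe scan as in Ref.~\cite{Lindner}, with ideal spectral resolution & $\ell^{-1/2}$ & $6.2$\\
Two sources, one idler pass, any signal optics~\cite{Houde,Cho} & $\le2/\ell$ & $\le1.0\times10^2$\\
Two sources, any number of idler passes, any signal optics~\cite{Panda} & $\le0.99/\ell^2$ & $\le2.5\times10^3$\\
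In-phase chain as in Ref.~\cite{Paterova}, extended to its optimum of about $4.5/\ell$ crystals & $0.32/\ell^3$ & $\approx4\times10^4$\\
\hline
Idler ring only ($\rho=0$) & $2/\ell^2$ & $4.9\times10^3$\\
Both rings, total signal power only ($1-\rho^2=0.5\,\ell$) & $0.34/\ell^3$ & $4.2\times10^4$\\
Both rings, resolved lines ($1-\rho^2=1.25\,\ell$) & $1.21/\ell^3$ & $1.48\times10^5$\\
Limit for all instruments, Eq.~\ref{eq:Phi} & $1.31/\ell^3$ & $\approx1.6\times10^5$\\
\hline
\end{tabular}
\end{table*}

Table~\ref{tab} compares the layouts at equal pump budget and equal idler transmission per pass. At 2\,\% loss, the two-ring spectrometer yields $2.4\times10^4$ times the information of a fringe-scanning interferometer, which is a factor of about 150 in SNR. This benchmark is generous to Fourier-transform detection, since it omits the shot noise of all other spectral elements. The gain over any two-source multipass scheme is at least 60 in information, or 7.7 in SNR. A uniform in-phase chain shares the cubic scaling, but it needs over 200 crystals to reach a quarter of the limit. The rings need one crystal, and they match that chain even if only the total power in each spectral element is recorded.

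The rings imprint a comb on the emission without narrowing its envelope. Each free spectral range gives an independent value of $\tau$, and a 1\,m ring samples the spectrum every 0.01\,cm$^{-1}$. A simple transmission law is also available. With the idler ring alone, the normalized autocorrelation of the signal at a delay of $j$ round trips has modulus
\begin{equation}\label{eq:echo}
(\tau\cosh g)^j
\end{equation}
at any gain below threshold. The first echo is linear in $\tau$, like the fringe visibility in Ref.~\cite{Lindner}. The later echoes provide a ring-down measurement~\cite{OKeefe} with undetected photons and a continuous pump. This version is optimal among all low-gain instruments in which the signal never returns to the crystal.

The improvement has costs. Across the band, the signal and idler resonances must coincide to within a linewidth, which requires dispersion compensation. The idler ring alone is free of this requirement. Except in the total-power version, the readout must resolve the line shape, which is about 1\,MHz wide for a 1\,m idler ring with 2\,\% loss. The gain must stay below threshold, which lies at $\sinh^2g=2.3\times10^{-4}$ for the resolved-line example in Table~\ref{tab} and at $0.02$ for the idler ring alone. The sample exposure also rises, to about $3\times10^3$ idler passages per unit of $\G$ in the same example. The information per passage is then 49, compared with 12 for the fringe scan and a quantum limit of $4/\ell_i=200$ for a single pass~\cite{Nair}. The design thus suits weak absorption when pump power, rather than dose, is the scarce resource. Finally, Eq.~\ref{eq:bound} does not cover seeded operation, high gain or feedback from detection results.

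Pump enhancement is therefore one of three resonant gains available to sensing with undetected photons. With all three, a continuous-wave laser and static optics reach the best sensitivity that passive networks allow in the spontaneous regime.

\begin{backmatter}
\bmsection{Data availability} No experimental or simulated data were generated. All numbers for the instruments compared here are evaluations of the stated formulas.

\bmsection{Supplemental document} Supplement 1 follows the references.
\end{backmatter}

\onecolumn
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\section*{Supplement 1}

We write $z=e^{i\varphi}$ and $\partial=\partial/\partial\tau$. The operator norm is $\|\cdot\|$, and the Hilbert--Schmidt norm is $\|\cdot\|_2$.

\subsection*{1. State of the signal light}

Let the vector $a$ contain the annihilation operators of the signal modes entering the $K$ passes, and let $\beta$ contain the creation operators of the idler modes. With pump phases $\vartheta_k$, put $C=\operatorname{diag}(\cosh g_k)$ and $\Gamma=\operatorname{diag}(e^{i\vartheta_k}\sinh g_k)$, so that $\|\Gamma\|_2^2=\G$. The crystal gives
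\begin{equation}
a'=Ca+\Gamma\beta,\qquad \beta'=C\beta+\Gamma^\dagger a .
\end{equation}
The losses and networks give
\begin{equation}
a=\sigma Wa'+\dots,\qquad d=\sigma Za'+\dots,\qquad \beta=\tau V\beta'+\xi .
\end{equation}
Here $d$ collects the detected modes. The dots stand for annihilation operators of vacuum modes, which do not contribute to normally ordered moments. The matrices $W$, $Z$ and $V$ do not depend on $\tau$. Causality makes $W$ and $V$ strictly lower triangular, and passivity gives
\begin{equation}
W^\dagger W+Z^\dagger Z\le1,\qquad\|V\|\le1 .
\end{equation}
The noise $\xi$ consists of vacuum creation operators. The sample contributes $(1-\tau^2)VV^\dagger$ to its correlation matrix, and the network contributes $1-VV^\dagger$. Hence $\av{\xi_k^\dagger\xi_j}_{\rm vac}=(1-\tau^2VV^\dagger)_{jk}$.

Eliminating $a$, $a'$ and $\beta'$ gives $a'=(1-\sigma CW)^{-1}\Gamma\beta+\dots$ and $\beta=\tau V(1+\Delta)\beta+\xi+\dots$, where
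\begin{equation}
\Delta=C-1+\sigma\Gamma^\dagger W(1-\sigma CW)^{-1}\Gamma .
\end{equation}
With $Y=\tau V(1-\tau V)^{-1}$, we obtain $d=A(1-\tau V)^{-1}\xi+\dots$, where
\begin{equation}\label{s:A}
A=\sigma Z(1-\sigma CW)^{-1}\Gamma(1-Y\Delta)^{-1}.
\end{equation}
All inverses exist because strictly triangular matrices are nilpotent. The detected state is a zero-mean, phase-insensitive Gaussian state. Its correlation matrix $N_{jk}=\av{d_k^\dagger d_j}_{\rm vac}$ is exactly
\begin{equation}\label{s:N}
N=ADA^\dagger,\qquad D=(1-\tau V)^{-1}(1-\tau^2VV^\dagger)(1-\tau V^\dagger)^{-1}.
\end{equation}

\subsection*{2. Proof of part (a) of the Theorem}

\textbf{Lemma 1.} \textit{Suppose that $N=\av{G_\tau G_\tau^\dagger}$, where the matrix function $G_\tau(\varphi)$ is differentiable in $\tau$ in mean square. Then every measurement has $F\le4\av{\|\partial G_\tau\|_2^2}$.}

\textit{Proof.} The state is a mixture of coherent states with a circular Gaussian amplitude of covariance $N$. Realize this amplitude as $\alpha_\tau=\int G_\tau(\varphi)\,d\zeta(\varphi)$, using the same complex white noise $\zeta$ of intensity $d\varphi/2\pi$ for all $\tau$. Two coherent states have root fidelity $e^{-|\alpha-\alpha'|^2/2}\ge1-|\alpha-\alpha'|^2/2$. The root fidelity $f$ is jointly concave, so the states at $\tau$ and $\tau'$ satisfy
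\[
2(1-f)\le\mathbb E\,|\alpha_\tau-\alpha_{\tau'}|^2=\av{\|G_\tau-G_{\tau'}\|_2^2}.
\]
The Fisher information of any measurement is at most the limit of $8(1-f)/(\tau-\tau')^2$ as $\tau'\to\tau$~\cite{BC}. \hfill$\square$

\medskip\noindent\textbf{Lemma 2.} \textit{The matrix $E(\varphi)=(1-\bar zV)^{-1}(1-VV^\dagger)(1-zV^\dagger)^{-1}$ is positive semidefinite and independent of $\tau$. Its diagonal entries equal 1, and $\av E=1$ and $\av{P_\tau E}=D$. If $h$ is analytic in the unit disk and continuous on its closure, then $H=\av{hE}$ is lower triangular with diagonal entries $h(0)$, and $\av{|h|^2E}\ge HH^\dagger$.}

\textit{Proof.} Positivity follows from $\|V\|\le1$. For a nilpotent matrix $U$,
\begin{equation}\label{s:id}
(1-U)^{-1}(1-UU^\dagger)(1-U^\dagger)^{-1}=1+\sum_{j\ge1}(U^j+U^{\dagger j}).
\end{equation}
Taking $U=\bar zV$ shows that the diagonal entries of $E$ equal 1 and that $\av{z^jE}=V^j$ for $j\ge0$. Since $P_\tau=\sum_{j\in\mathbb Z}\tau^{|j|}z^j$, taking $U=\tau V$ gives $\av{P_\tau E}=D$. If $h=\sum_jh_jz^j$, then $H=h(0)+\sum_{j\geq1}h_jV^j$. Finally,
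\[
0\le\av{(h-H)E(h-H)^\dagger}=\av{|h|^2E}-HH^\dagger .\tag*{$\square$}
\]

\medskip\noindent\textbf{Lemma 3.} \textit{Let $X=(1-\sigma W)^{-1}$, $T=\sigma ZX$ and $M=\av{mE}$. Then $\tr(T\Gamma M\Gamma^\dagger T^\dagger)\le\Phi\G$.}

\textit{Proof.} The matrix $R=(\sigma-W)X$ is lower triangular with diagonal entries $\sigma$. Direct expansion gives $1-R^\dagger R=(1-\sigma^2)X^\dagger(1-W^\dagger W)X$. Therefore
\begin{equation}\label{s:R}
0\le T^\dagger T\le\frac{\sigma^2}{1-\sigma^2}\,(1-R^\dagger R).
\end{equation}

The left side of Eq.~\ref{eq:lambda} decreases continuously and strictly from $\infty$ to 0 on $0<\lambda\le\max m$, so $\lambda$ exists and is unique. The function $m_\lambda=\max(m,\lambda)$ is positive and Lipschitz. It therefore has an outer factor $h$ that is analytic in the disk, continuous and free of zeros on the closed disk, and satisfies $|h|^2=m_\lambda$ on the circle and $h(0)=\exp\av{\tfrac12\ln m_\lambda}$~\cite{Garnett}. By Eq.~\ref{eq:lambda},
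\begin{equation}\label{s:h0}
\sigma^2h(0)^2=\lambda .
\end{equation}

Put $M_\lambda=\av{m_\lambda E}$. By Lemma 2, $M_\lambda\ge M$ and $M_\lambda\ge HH^\dagger$, and the diagonal entries of $M_\lambda$ equal $\av{m_\lambda}$. Hence
\begin{equation}
\tr[(1-R^\dagger R)\Gamma M\Gamma^\dagger]\le\tr[(1-R^\dagger R)\Gamma M_\lambda\Gamma^\dagger]\le\av{m_\lambda}\G-\|R\Gamma H\|_2^2 .
\end{equation}
The product $R\Gamma H$ is lower triangular with diagonal entries $\sigma h(0)\Gamma_{kk}$. Keeping only these entries gives $\|R\Gamma H\|_2^2\ge\lambda\G$ for every pump waveform. Since $\av{m_\lambda}-\lambda=\av{(m-\lambda)_+}$, Eq.~\ref{s:R} completes the proof. \hfill$\square$

\medskip
We now prove Eq.~\ref{eq:bound}. By Eq.~\ref{s:N} and Lemma 2, we may use $G_\tau=A\sqrt{P_\tau}\,E^{1/2}$ in Lemma 1. Its derivative is
\begin{equation}\label{s:dG}
\partial G_\tau=T\Gamma\,(\partial\sqrt{P_\tau})E^{1/2}+(A-T\Gamma)(\partial\sqrt{P_\tau})E^{1/2}+(\partial A)\sqrt{P_\tau}\,E^{1/2}.
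\end{equation}
Because $4(\partial\sqrt{P_\tau})^2=m$, Lemma 3 bounds the mean-square norm of the first term by $\Phi\G/4$.

In the estimates of the other terms, all constants depend only on $\sigma$ and $\tau$. We have
\[
\|X\|\le(1-\sigma)^{-1},\quad\|Y\|\le(1-\tau)^{-1},\quad\|\partial Y\|\le(1-\tau)^{-2},\quad\|C-1\|\le s^2/2,\quad\|\Gamma\|=s .
\]
For small $s$, Neumann series give $\|(1-\sigma CW)^{-1}-X\|=O(s^2)$, $\|\Delta\|=O(s^2)$ and $\|(1-Y\Delta)^{-1}-1\|=O(s^2)$. Moreover, $\partial A=A(\partial Y)\Delta(1-Y\Delta)^{-1}$. Using the Hilbert--Schmidt norm for the explicit factor $\Gamma$ in Eq.~\ref{s:A}, and operator norms for all other factors, we find
\[
\|A-T\Gamma\|_2+\|\partial A\|_2=O(s^2)\sqrt\G .
\]
Since $M\le\max m$ and $D\le\max P_\tau$, the last two terms of Eq.~\ref{s:dG} have root-mean-square norm $O(s^2)\sqrt\G$. The triangle inequality gives $\sqrt F\le\sqrt{\Phi\G}+O(s^2)\sqrt\G$. As $\Phi>0$, this proves part (a).

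If the signal never returns to the crystal, then $W=0$ and $T^\dagger T\le\sigma^2$. The same argument then gives Eq.~\ref{eq:bound} with $\sigma^2\av m$ in place of $\Phi$.

\subsection*{3. Proof of part (b) of the Theorem}

Take a constant pump, and write $s=\sinh g$ and $c=\cosh g$. The temporal modes within one round trip form independent, interleaved copies of the same system, so we may treat a round trip as one time step. The variable $\varphi$ is then the signal detuning times the round-trip time. The closed idler ring has transfer function $z$.

Let the signal feedback be a polynomial $w(z)$ with $w(0)=0$ and $|w|<1$ on the circle. By the Fej\'er--Riesz theorem, there is a polynomial $\tilde w$ with $|w|^2+|\tilde w|^2=1$ on the circle. Such a pair is realized by a finite lossless lattice of beam splitters, phase shifts and delays~\cite{Jinguji}. We detect the output $\tilde w$. Equation~\ref{s:N} gives the stationary spectrum
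\begin{equation}\label{s:n}
n(\varphi)=\frac{s^2\sigma^2(1-|w|^2)(1-\tau^2)}{|p(z)|^2},\qquad p(z)=1-c(\sigma w+\tau z)+\sigma\tau zw .
\end{equation}
The system is below threshold when $p$ has no zero in the closed disk. This holds at small gain, because $p=(1-\sigma w)(1-\tau z)$ at $g=0$.

Count photons in the $K$ discrete Fourier modes of the record, and add the counts with smooth real weights $l(\varphi)$. If $L$ is the corresponding circulant matrix, this sum has mean $\tr(LN)$ and variance $\tr[LNL(1+N)]$. Below threshold, correlations and start-up transients decay exponentially. Thus $N$ and $\partial N$ differ from the circulant matrices with symbols $n$ and $\partial n$ by terms of bounded Hilbert--Schmidt norm~\cite{Gray}. The derivative of the mean is $K\av{l\,\partial n}+o(K)$, and the variance is $K\av{l^2n(1+n)}+o(K)$. The Fisher information is at least the squared derivative divided by the variance. Choosing $l=\partial n/[n(1+n)]$ at the operating point gives
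\begin{equation}\label{s:rate}
\liminf_{K\to\infty}\frac FK\ge\left\langle\frac{(\partial n)^2}{n(1+n)}\right\rangle .
\end{equation}

Put $R(z)=(\sigma-w)/(1-\sigma w)$. Equation~\ref{s:n} becomes $n=s^2\sigma^2(1-\sigma^2)^{-1}(1-|R|^2)P_\tau+O(s^4)$, and the same expansion holds after differentiation in $\tau$. Since $\G=Ks^2$,
\begin{equation}\label{s:ach}
\liminf_{K\to\infty}\frac F\G\ge\frac{\sigma^2}{1-\sigma^2}\,\av{(1-|R|^2)\,m}-O(s^2).
\end{equation}

Now take the outer factor $h$ of Lemma 3, and define
\begin{equation}
R_*=\frac{\sqrt\lambda}{h},\qquad w_*=\frac{\sigma-R_*}{1-\sigma R_*}.
\end{equation}
On the circle, $|R_*|^2=\lambda/m_\lambda\le1$, and Eq.~\ref{s:h0} gives $R_*(0)=\sigma$. Hence $w_*$ is analytic in the disk and continuous on its closure, with $|w_*|\le1$ and $w_*(0)=0$. Also $(1-|R_*|^2)m=(m-\lambda)_+$, so the leading term of Eq.~\ref{s:ach} equals $\Phi$ at $w_*$. The Fej\'er means of $w_*$, multiplied by factors that increase to 1, are admissible polynomials and converge uniformly to $w_*$. The leading term is continuous under uniform convergence. Choosing first the polynomial, then $g$, and then $K$ proves part (b).

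\subsection*{4. Proof of the Proposition}

For a single mirror, $w=\rho z$. Equation~\ref{s:n} gives $n=\eta n_0$, with
\begin{equation}\label{s:n0}
n_0=\frac q{|p|^2},\qquad q=s^2(1-x^2)(1-\tau^2),\qquad p=1-c(x+\tau)z+x\tau z^2 .
\end{equation}
Write $p=(1-p_1z)(1-p_2z)$. The numbers $p_1,p_2$ are real and nonnegative, with $p_1p_2=x\tau<1$. Both are less than 1 exactly when $p(1)>0$. Since
\[
p(1)\,p(-1)=(1-x^2)(1-\tau^2)(1-\varepsilon),
\]
this is the condition in Eq.~\ref{eq:eps}. Summing geometric series gives
\begin{equation}\label{s:mean}
\av{n_0}=\frac{q\,(1+p_1p_2)}{(1-p_1p_2)(1-p_1^2)(1-p_2^2)}=\frac{s^2}{1-\varepsilon}\,\frac{1+x\tau}{1-x\tau}.
\end{equation}

Define
\[
Q=c(1+x\tau)z-x-\tau z^2,\qquad\tilde Q=z^2Q(1/z)=c(1+x\tau)z-\tau-xz^2 .
\]
On the circle, $|\tilde Q|^2=|p|^2+q$. Thus $n_0=|\chi|^{-2}-1$, where
\[
\chi=\frac p{\tilde Q}=\frac{v-\tau}{1-\tau v},\qquad v=\frac{1-cxz}{z(c-xz)} .
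\]
As $v$ does not depend on $\tau$, we have $\partial\chi=-(1-\chi^2)/(1-\tau^2)$. It follows that $\partial|\chi|^2=-2(1-|\chi|^2)\operatorname{Re}\chi/(1-\tau^2)$. Using $\eta\le1$,
\begin{equation}\label{s:dens}
\frac{(\partial n)^2}{n(1+n)}\ge\eta\,\frac{(\partial n_0)^2}{n_0(1+n_0)}=\frac{2\eta\,n_0}{(1-\tau^2)^2}\left(1+\operatorname{Re}\frac{\bar\chi}{\chi}\right).
\end{equation}

On the circle, $n_0\bar\chi/\chi=qz^2\tilde Q/(p^2Q)$. For $x=0$, this function is analytic in the disk and vanishes at the origin, so its average is zero. For $x>0$, we have $Q(0)<0\le Q(x)$ and $Q(1)>0$. The only zero of $Q$ in the disk is therefore some $z_0\in(0,x]$. With $y=z_0^2$, the equation $Q(z_0)=0$ gives
\[
\tilde Q(z_0)=(x-\tau)(1-y),\qquad Q'(z_0)=\frac{x-\tau y}{z_0},\qquad p(z_0)=\frac{(1-x^2)(1-\tau^2y)}{1+x\tau}.
\]
By the residue theorem,
\begin{equation}
\av{n_0\bar\chi/\chi}=-s^2\,\frac{(1-\tau^2)(\tau-x)(1+x\tau)^2}{1-x^2}\cdot\frac{y}{(1-\tau^2y)^2}\cdot\frac{1-y}{x-\tau y}.
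\end{equation}
For $x\le\tau$, the last two factors are positive and nondecreasing on $0<y\le x^2$. Setting $y=x^2$ gives
\begin{equation}\label{s:res}
\av{n_0\bar\chi/\chi}\ge-s^2\,\frac{(1-\tau^2)\,x\,(\tau-x)}{(1-x\tau)^3}.
\end{equation}
The right side is nonpositive, so the inequality remains true if it is divided by $1-\varepsilon$. Inserting Eqs.~\ref{s:mean} and~\ref{s:res} into Eqs.~\ref{s:dens} and~\ref{s:rate} proves the Proposition.

Equations~\ref{s:dens} and~\ref{s:res} become equalities to first order in $s^2$. At $x=0$, this shows that $\Phi_0=\sigma^2\av m=2\sigma^2/(1-\tau^2)^2$, so the idler ring alone attains the bound for $W=0$ in Section 2. In that case $n\propto P_{c\tau}$ at any gain below threshold, and its Fourier coefficients give Eq.~\ref{eq:echo}.

\subsection*{5. Entries of Table~\ref{tab}}

All expressions in this section are taken to first order in the pump budget.

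\textit{The limit.} Let the losses tend to zero at a fixed ratio, and put $\varphi=\ell_iu/2$. Then $\ell_i^3m/16$ converges locally uniformly to $\mu(u)=(1-u^2)^2/(1+u^2)^3$. It is also bounded by a constant times $(1+u^2)^{-1}$, so the set where it exceeds a fixed positive level stays bounded. Hence
\begin{equation}
\Phi\simeq\frac8{\pi\ell_s\ell_i^2}\int_0^\infty(\mu-\Lambda)_+\,du,\qquad\int_0^\infty\left(\ln\frac\mu\Lambda\right)_+du=\frac{2\pi\ell_s}{\ell_i}.
\end{equation}
Both integrals are elementary. With $\theta=\arctan u$,
\[
\int\mu\,du=\frac\theta2+\frac{\sin4\theta}8,\qquad\int\ln\frac\mu\Lambda\,du=u\ln\frac\mu\Lambda+2u+2\ln\left|\frac{1+u}{1-u}\right|-6\theta .
\]
At $\Lambda=0.02$, the inequality $\mu>\Lambda$ holds for $u<0.830$ and for $1.261<u<6.687$. The two integrals are then $0.513$ and $6.26$. Equal losses require the second to be $2\pi$, which moves $\Lambda$ to $0.0199$ and changes the first by less than $0.001$. This gives Eq.~\ref{eq:cube}.

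\textit{Rings with one mirror.} For small, equal losses, put $1-x^2=\gamma\ell$. Equation~\ref{eq:mirror} gives
\[
\ell^3\Phi_x\to\frac{8(1-1/\gamma)(\gamma^2+\gamma+2)}{(\gamma+1)^3},
\]
which equals $1.21$ at $\gamma=2.25$. If only the total count is used, then $l=1$ in Section 3, and Eq.~\ref{s:mean} gives
\[
\frac F\G=\frac{(\partial\av n)^2}{s^2\av n}=\frac{4\eta x^2}{(1-x\tau)^3(1+x\tau)} .
\]
This tends to $0.34/\ell^3$ at $\gamma=1.5$. Every idler is eventually lost in its ring, so the number of sample passages per step is $\av{n_0}/\ell_i$.

\textit{Fringe scan.} Two equal sources with a lossless signal arm give $n=2s^2(1+\tau\cos\varphi)$ for a budget of $2s^2$. Averaging over the scanned phase gives
\[
\frac F\G=\left\langle\frac{\cos^2\varphi}{1+\tau\cos\varphi}\right\rangle=\frac1{\tau^2}\left(\frac1{\sqrt{1-\tau^2}}-1\right).
\]

\textit{Two sources with $r$ idler passes between them.} On each pair of pumped passes, $D=\sum_\pm(1\pm\tau^r)\Pi_\pm$, with fixed orthogonal projectors $\Pi_\pm$. Apply Lemma 1 with $G_\tau=T\Gamma\sum_\pm\sqrt{1\pm\tau^r}\,\Pi_\pm$. Each column of $T$ lists the detection amplitudes of one photon and has norm at most 1. Thus $\|T\Gamma\|_2^2\le\G$ for any signal network and any two gains, and
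\begin{equation}
\frac F\G\le\frac{r^2\tau^{2r-2}}{1-\tau^r}\le\frac2{3e\,\tau^2\ln^2\tau}.
\end{equation}
The last step uses $1-e^{-t}\ge te^{-t/2}$ and $te^{-3t/2}\le2/(3e)$, with $t=-r\ln\tau$. Setting $r=1$ in the middle expression gives $1/(1-\tau)$.

\textit{Chain of $J$ identical crystals in phase.} The single output mode has $n=s^2\sum_{j,k=1}^J\sigma^{j+k}\tau^{|j-k|}$, and $F/\G=(\partial n)^2/(Js^2n)$. For small, equal losses and $t=J\ell$, the sums become integrals:
\[
\ell^3\,\frac F\G\to\frac{2\,[1-(1+t+t^2/2)e^{-t}]^2}{t\,[1-(1+t)e^{-t}]} .
\]
The maximum is $0.32$, near $t=4.5$.

\end{document}
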